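# A coend proof of the Ando–Blumberg–Gepner theorem on parametrized objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ando, Blumberg and Gepner showed that objects of a presentably monoidal ∞-category $\mathcal C$, parametrized over the objects of an ∞-topos, form a sheaf of monoidal ∞-categories with a full base-change formalism. We give a short proof for every ∞-topos and every ∞-operad. It rests on one formula: the coend $F\mapsto\int^{k}F(k)\boxtimes k$ is an equivalence $\mathrm{Fun}^{\lim}(\mathcal C^{op},\mathcal A)\to\mathcal A\otimes\mathcal C$. Because a coend is a colimit, this equivalence is automatically compatible with pullback, with all higher coherences.

## 1. The theorem

"Category", "operad" and "topos" mean ∞-category, ∞-operad and ∞-topos, and $\mathcal S$ is the category of spaces. A functor is *continuous* if it preserves small limits, *cocontinuous* if it preserves small colimits, and *bicontinuous* if it does both. We write $\mathrm{Pr}^L$ for presentable categories and cocontinuous functors, and $\mathrm{Pr}^{L,R}$ for the subcategory of bicontinuous functors.

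A *sheaf* on a topos $\mathcal X$ is a continuous functor out of $\mathcal X^{op}$. Thus $\mathrm{Shv}_{\mathcal C}(\mathcal X)=\mathrm{Fun}^{\lim}(\mathcal X^{op},\mathcal C)$. If an operad has several colours, statements about underlying categories are meant colour by colour.

As in [ABG], a map $f:S\to T$ in $\mathcal X$ is *proper* if the geometric morphism $\mathcal X_{/S}\to\mathcal X_{/T}$ is proper. For spaces, [ABG] also uses the word for maps whose homotopy fibres are compact objects of $\mathcal S$. We allow either meaning.

**Theorem.** Let $\mathcal X$ be a topos, $\mathcal O$ an operad, and $\mathcal C\in\mathrm{Alg}_{\mathcal O}(\mathrm{Pr}^L)$. There is a functor
$$D:\mathcal X^{op}\to\mathrm{Alg}_{\mathcal O}(\mathrm{Pr}^L),\qquad f\mapsto f^*,$$
and a natural $\mathcal O$-monoidal pairing $\boxtimes:\mathcal X_{/S}\times\mathcal C\to D(S)$, cocontinuous in each variable, with the following properties.

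**(a) Values and uniqueness.** The formula $\mathrm{Map}(c,Z(U))=\mathrm{Map}(U\boxtimes c,Z)$ identifies $D(S)$ with $\mathrm{Shv}_{\mathcal C}(\mathcal X_{/S})$. This determines $(D,\boxtimes)$ up to contractible choice.

**(b) Descent and adjoints.** $D$ is a sheaf, and every $f:S\to T$ gives adjunctions $f_!\dashv f^*\dashv f_*$.

**(c) Base change.** Given $g:T'\to T$, let $f':S'\to T'$ and $g':S'\to S$ be the projections from $S'=S\times_TT'$. The canonical maps $f'_!g'^*\to g^*f_!$ and $g^*f_*\to f'_*g'^*$ are equivalences.

**(d) Wirthmüller relations.** Suppose given a map $\mathbb E_1\to\mathcal O$, and let $[Y,-]$ be right adjoint to $-\otimes Y$. For $P\in D(S)$ and $Y,Z\in D(T)$, the canonical maps give equivalences
$$f^*(Y\otimes Z)\simeq f^*Y\otimes f^*Z,$$
$$f_!(P\otimes f^*Y)\simeq f_!P\otimes Y,\qquad f_!(f^*Y\otimes P)\simeq Y\otimes f_!P,$$
$$[Y,f_*P]\simeq f_*[f^*Y,P],\qquad f^*[Y,Z]\simeq[f^*Y,f^*Z],\qquad [f_!P,Y]\simeq f_*[P,f^*Y].$$

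**(e) Proper maps.** If $\mathcal C$ is stable and $f$ is proper, then $f_*$ has a right adjoint $f^!$.

**(f) Spaces.** For $\mathcal X=\mathcal S$, the assignment $\mathcal C\mapsto D$ is an equivalence from $\mathrm{Alg}_{\mathcal O}(\mathrm{Pr}^L)$ to the category of $\mathrm{Alg}_{\mathcal O}(\mathrm{Pr}^L)$-valued sheaves on $\mathcal S$. Moreover $D(S)\simeq\mathrm{Fun}(S^{op},\mathcal C)$ with its pointwise structure, naturally in $S$.

The main theorem of [ABG], Theorem 1.1, is the case where $\mathcal X=\mathcal S$ and $\mathcal O$ is the commutative operad. The statement above is the general form developed in the body of that paper. It includes Theorems 5.11 and 6.4, Propositions 5.12 and 6.8, and Corollary 6.9, in the arXiv numbering.

Two points of the formulation need comment.

- Stability in (e) is omitted from the wording of [ABG, Theorem 1.1], but it is assumed where $f^!$ is constructed [ABG, Proposition 5.13]. It cannot simply be dropped.
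- Over a general topos, uniqueness must refer to compatible identifications of the values, as in (a). The values alone do not determine the sheaf.

Section 6 gives an example for each point.

## 2. Earlier proofs, and what is new

The main difficulty is that there are two candidates for $D$.

- The diagram $S\mapsto\mathcal X_{/S}\otimes\mathcal C$, with transition functors $f^*\otimes\mathcal C$, is visibly monoidal. It is not visibly a sheaf, since tensor products need not preserve limits.
- The diagram $S\mapsto\mathrm{Fun}^{\lim}(\mathcal C^{op},\mathcal X_{/S})$, with postcomposition by $f^*$, is visibly a sheaf. It is not visibly monoidal.

Lurie's formula [HA, 4.8.1.17] identifies their values. Its usual naturality, however, describes the *right adjoint* of $f^*\otimes\mathcal C$. A sheaf of monoidal categories requires a coherent comparison of the whole diagrams.

**The original proof.** For descent, [ABG] passes to the diagram of left adjoints and uses colimits in $\mathrm{Pr}^L$. Separate lemmas treat limits in $\mathrm{Pr}^{L,R}$ and in its category of algebras. The projection formula is argued by presenting $\mathcal C$ as a monoidal localization of a presheaf category. The functor $f^!$ comes from relative tensor products over the category of spectra.

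**Later proofs.** Martini and Wolf construct the underlying sheaf using the tensor product on $\mathrm{Pr}^R\simeq(\mathrm{Pr}^L)^{op}$ [MW1]. The multiplicative statement follows from their monoidal embedding of $\mathcal X$-modules into presentable categories internal to $\mathcal X$ [MW2, Theorem C]; see also [Cn, Proposition 2.16].

The shortest route I know from the literature regards $-\otimes\mathcal C$ as a functor of (∞,2)-categories [Ha, §1.2], [Vo, §2.1]. One tensors the adjunctions $f_!\dashv f^*$ with $\mathcal C$, identifies the two resulting diagrams as coherently adjoint, and deduces descent through $\mathrm{Pr}^R\simeq(\mathrm{Pr}^L)^{op}$.

**This proof.** We write down a map between the two diagrams whose naturality can be read off from its definition. It then suffices to check that the map is invertible at each object, which is a computation of mapping spaces.

| Task | Earlier tools | Here |
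|---|---|---|
| Coherent comparison | (∞,2)-functoriality, or internal presentable categories | one coend |
| Descent | diagrams of adjoints, colimits in $\mathrm{Pr}^L$ | $\mathrm{Fun}(\mathcal C^{op},-)$ preserves limits |
| Base change and projection | transport by a 2-functor, or monoidal presentations | the coend and pasting of pullbacks |
| $f^!$ | tensor products over spectra | postcomposition |

None of the tools in the middle column is used below. Adjoints are taken of single functors only, never of diagrams. No result of [ABG] is used.

The new contribution is this proof of the coherent comparison, and the derivation of the whole theorem from it. The ingredients have precedents:

- The coend is a form of the classical density formula.
- That $u\otimes\mathcal C$ is postcomposition with $u$, when $u$ preserves enough limits, appears in [CH, Corollary 2.5] for ordinary categories. For compactly generated $\mathcal C$ it appears in [ACS, §2.3.1] and [Ha, §2], and Haine deduces a limit-preservation result in that setting.
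- Testing identities on pure tensors is standard, and the three internal-hom formulas are deduced as in [FHM].
- The reduction to spectrum objects in (e) follows [ABG] and [Ha].

My claim of simplification concerns the theorem in its full generality. For $\mathcal X=\mathcal S$ alone there is a familiar shortcut, which computes $f_!$ and $f_*$ as colimits and limits over fibres. I do not claim to shorten that argument. It depends on $\mathcal S$ being generated by the point and does not apply to a general topos.

The proof also gives slightly more than [ABG] states. It gives (c) for all coefficients and (e) without compact generation. It also gives (d) in the $\mathbb E_1$ and $\mathbb E_2$ cases, which are only suspected there.

## 3. Standard facts used

**(F1) Presentable categories** [HTT, §5.5, especially 5.5.2.2 and 5.5.2.9]. A presentable category $\mathcal C$ is complete and has a small dense full subcategory $K$. Density means that each $c$ is the colimit of $K_{/c}\to\mathcal C$. Every continuous functor $\mathcal C^{op}\to\mathcal S$ is representable. Between presentable categories, a cocontinuous functor has a right adjoint, and a bicontinuous functor also has a left adjoint.

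**(F2) The tensor product** [HA, §4.8.1]. The category $\mathrm{Pr}^L$ is symmetric monoidal, with natural pairings $\boxtimes:\mathcal A\times\mathcal C\to\mathcal A\otimes\mathcal C$. For cocomplete $\mathcal E$, restriction identifies cocontinuous functors $\mathcal A\otimes\mathcal C\to\mathcal E$ with functors $\mathcal A\times\mathcal C\to\mathcal E$ that are cocontinuous in each variable.

The category $\mathrm{Alg}_{\mathcal O}(\mathrm{Pr}^L)$ has tensor products and small limits, both computed on underlying categories [HA, 3.2.4.4 and §3.2.2], [HTT, 5.5.3.13]. There, $\boxtimes$ is the universal $\mathcal O$-monoidal functor that is cocontinuous in each variable.

**(F3) Ends** [Gl, Proposition 2.3]. Ends and coends are limits and colimits over twisted arrow categories. For functors $F,G$ on a small category,
$$\mathrm{Nat}(F,G)\simeq\int_k\mathrm{Map}(Fk,Gk).$$

**(F4) Topoi** [HTT, 6.1.3.9, 6.1.3.10, 6.3.5.1, 7.3.4.7]. Slices of a topos are topoi. Pullback makes $S\mapsto\mathcal X_{/S}$ a sheaf of categories with bicontinuous transition functors. In a topos, filtered colimits commute with finite limits.

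The last fact is needed only for (e).

**(F5) Spectrum objects** [HA, §1.4.2, especially 1.4.2.23, and 1.4.4.4]. For presentable $\mathcal A$, the category
$$\mathrm{Sp}(\mathcal A)=\lim(\cdots\xrightarrow{\Omega}\mathcal A_*\xrightarrow{\Omega}\mathcal A_*)$$
is stable and presentable. For stable $\mathcal B$, composition with $\Omega^\infty$ identifies exact functors $\mathcal B\to\mathrm{Sp}(\mathcal A)$ with left exact functors $\mathcal B\to\mathcal A$.

The only descent statement imported is (F4). It involves no coefficients and is the standard characterization of topoi.

## 4. The coend

Fix a small dense full subcategory $K\subset\mathcal C$. For a complete category $\mathcal A$, put
$$M(\mathcal A)=\mathrm{Fun}^{\lim}(\mathcal C^{op},\mathcal A).$$
Limits in $M(\mathcal A)$ are pointwise, and continuous functors act on $M$ by postcomposition.

We first recall Lurie's formula and its proof. Let $\mathcal A$ be presentable. By representability and (F2) with $\mathcal E=\mathcal S^{op}$, the assignment $Z\mapsto\mathrm{Map}(-\boxtimes-,Z)$ identifies $\mathcal A\otimes\mathcal C$ with the functors $\mathcal A^{op}\times\mathcal C^{op}\to\mathcal S$ that are continuous in each variable. Currying in either variable, and using representability again, gives equivalences
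$$\mathrm{Fun}^{\lim}(\mathcal A^{op},\mathcal C)\xleftarrow{\ \sim\ }\mathcal A\otimes\mathcal C\xrightarrow{\ \Phi\ }M(\mathcal A),\tag{1}$$
where $\mathrm{Map}(a,\Phi Z(c))\simeq\mathrm{Map}(a\boxtimes c,Z)$. We use (1) only for one $\mathcal A$ at a time.

**Lemma.** The functor
$$\theta:M(\mathcal A)\to\mathcal A\otimes\mathcal C,\qquad \theta F=\int^{k\in K}F(k)\boxtimes k,$$
is an equivalence. It is natural in $\mathcal A\in\mathrm{Pr}^{L,R}$, and so are the coprojections $F(k)\boxtimes k\to\theta F$. For $a\in\mathcal A$ and $k\in K$, the coprojection induces an equivalence
$$\mathrm{Map}(a,F(k))\xrightarrow{\ \sim\ }\mathrm{Map}(a\boxtimes k,\theta F).\tag{2}$$

*Proof.* Let $I\to K^{op}\times K$ be the twisted arrow category indexing the coend. Let $\mathrm{Col}(\mathcal E)\subset\mathrm{Fun}(I^{\triangleright},\mathcal E)$ be the full subcategory of colimit cones. Then $\theta$ is the composite
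$$M(\mathcal A)\longrightarrow\mathrm{Fun}(I,\mathcal A\otimes\mathcal C)\xleftarrow{\ \sim\ }\mathrm{Col}(\mathcal A\otimes\mathcal C)\longrightarrow\mathcal A\otimes\mathcal C.$$
The first arrow sends $F$ to the restriction of $F(-)\boxtimes(-)$ to $I$. It is natural in $\mathcal A$ because $\boxtimes$ is. The other two arrows restrict a cone to $I$ and to its vertex. They are natural because cocontinuous functors preserve colimit cones. This proves both naturality assertions.

Now fix $\mathcal A$. Naturally in $F\in M(\mathcal A)$ and $Z\in\mathcal A\otimes\mathcal C$, we have
$$\begin{aligned}
\mathrm{Map}(\theta F,Z)&\simeq\int_k\mathrm{Map}(F(k)\boxtimes k,Z)\simeq\int_k\mathrm{Map}(F(k),\Phi Z(k))\\
&\simeq\mathrm{Nat}(F|_{K^{op}},\Phi Z|_{K^{op}})\simeq\mathrm{Nat}(F,\Phi Z).
\end{aligned}$$
For the last step, $K$ is dense and $\Phi Z$ is continuous, so $\Phi Z(c)\simeq\lim_{k\to c}\Phi Z(k)$. That is, $\Phi Z$ is the right Kan extension of its restriction to $K^{op}$.

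Thus $\theta$ is left adjoint to the equivalence $\Phi$. Hence $\theta$ is an equivalence and the unit $F\to\Phi\theta F$ is invertible. By the displayed computation, the component of the unit at $k$ corresponds to the coprojection. This gives (2). ∎

In particular, every object of $\mathcal A\otimes\mathcal C$ is a colimit of objects $a\boxtimes c$.

## 5. Proof of the theorem

### Construction, and (a)

By (F4), products in $\mathcal X_{/S}$ are cocontinuous in each variable and are preserved by pullback. So the cartesian structures make $S\mapsto\mathcal X_{/S}$ a diagram of commutative algebras in $\mathrm{Pr}^L$ [HA, 2.4.1.9], and hence of $\mathcal O$-algebras. Define
$$D(S)=\mathcal X_{/S}\otimes\mathcal C\quad\text{in }\mathrm{Alg}_{\mathcal O}(\mathrm{Pr}^L).$$
The left half of (1) identifies $D(S)$ with $\mathrm{Shv}_{\mathcal C}(\mathcal X_{/S})$ by the formula in (a).

Let $(E,\boxtimes')$ be another pair satisfying (a). By (F2) there is a unique map $D\to E$ compatible with the pairings. The right adjoint of $D(S)\to E(S)$ commutes with the two identifications with $\mathrm{Shv}_{\mathcal C}(\mathcal X_{/S})$, so it is an equivalence. Hence $D\to E$ is an equivalence.

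### Proof of (b)

By the Lemma, the underlying diagram of $D$ is $S\mapsto M(\mathcal X_{/S})$, with $f^*$ acting by postcomposition. If $S=\mathrm{colim}_iS_i$, then (F4) gives
$$\mathrm{Fun}(\mathcal C^{op},\mathcal X_{/S})\simeq\lim_i\mathrm{Fun}(\mathcal C^{op},\mathcal X_{/S_i}).$$
The pullbacks to the $S_i$ are continuous and jointly conservative. So a functor on the left is continuous exactly when all its components on the right are. Therefore $M(\mathcal X_{/S})\simeq\lim_iM(\mathcal X_{/S_i})$. Limits of algebras are computed on underlying categories, so $D$ is a sheaf.

On slices, $f^*$ and its right adjoint $f_*$ are both continuous. Postcomposition with them gives the adjunction $f^*\dashv f_*$ for $D$. Limits in $M$ are pointwise, so $f^*:D(T)\to D(S)$ is continuous as well as cocontinuous. By (F1) it has a left adjoint $f_!$.

### Proof of (c) and (d)

Call a map $P\to f^*Q$ *universal* if its adjunct $f_!P\to Q$ is invertible. Equivalently, the induced map $\mathrm{Map}(Q,Z)\to\mathrm{Map}(P,f^*Z)$ is invertible for all $Z$.

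We use the same word for slices, where $f_!$ is composition with $f$. There, a map $U\to f^*V=S\times_TV$ is universal exactly when the composite $U\to V$ is an equivalence in $\mathcal X$.

**Claim.** If $\eta:U\to f^*V$ is universal, then so is $\eta\boxtimes c:U\boxtimes c\to f^*(V\boxtimes c)$, for every $c\in\mathcal C$.

The adjunct $f_!(U\boxtimes c)\to V\boxtimes c$ is a transformation between cocontinuous functors of $c$, so we may assume $c\in K$. Write a test object as $Z=\theta G$. Since $f^*$ respects $\theta$ and its coprojections, (2) identifies the map
$$\mathrm{Map}(V\boxtimes c,Z)\to\mathrm{Map}(U\boxtimes c,f^*Z)$$
with the map $\mathrm{Map}(V,G(c))\to\mathrm{Map}(U,f^*G(c))$ induced by $\eta$. The latter is invertible, which proves the Claim.

Let $u:P\to f^*f_!P$ be the unit. By definition, the canonical maps
$$f'_!g'^*P\to g^*f_!P\qquad\text{and}\qquad f_!(P\otimes f^*Y)\to f_!P\otimes Y$$
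are the adjuncts of $g'^*u$ and $u\otimes f^*Y$. Their sources and targets are cocontinuous in each variable. So we may assume $P=U\boxtimes c$ and $Y=W\boxtimes d$.

By the Claim, we may take $u=\eta\boxtimes c$, where $\eta$ is the unit of $U$ for the adjunction between slices. The pairing $\boxtimes$ is natural and monoidal, so
$$g'^*u=(g'^*\eta)\boxtimes c,\qquad u\otimes f^*Y=(\eta\times_S f^*W)\boxtimes(c\otimes d).$$
The maps $g'^*\eta$ and $\eta\times_Sf^*W$ are universal for $f'$ and $f$ respectively. Indeed, their adjuncts are the pasting equivalences
$$U\times_S(S\times_TT')\simeq U\times_TT',\qquad U\times_S(S\times_TW)\simeq U\times_TW.$$
By the Claim again, $g'^*u$ and $u\otimes f^*Y$ are universal. So both canonical maps are invertible. The same argument, with the two tensor factors in the other order, gives $f_!(f^*Y\otimes P)\simeq Y\otimes f_!P$. No symmetry of $\otimes$ is used.

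Exchanging $f$ and $g$ gives $g'_!f'^*\simeq f^*g_!$. Taking right adjoints gives $g^*f_*\simeq f'_*g'^*$, which completes (c).

The first formula of (d) holds because $f^*$ is monoidal. The last three follow, in order, by taking right adjoints of
$$f^*(-\otimes Y)\simeq f^*(-)\otimes f^*Y,$$
$$f_!(-)\otimes Y\simeq f_!(-\otimes f^*Y),$$
$$(-)\otimes f_!P\simeq f_!(f^*(-)\otimes P).$$

### Proof of (e)

As in [ABG], properness is used only through the fact that $f_*:\mathcal X_{/S}\to\mathcal X_{/T}$ preserves filtered colimits. For proper geometric morphisms this is [HTT, Remark 7.3.1.5]; see also [MW3].

For a map of spaces with compact fibres $S_t$, it can be seen directly. The fibre of $f_*U$ at $t$ is the fibre of $\mathrm{Map}(S_t,U)\to\mathrm{Map}(S_t,S)$ over the canonical map. By compactness, this preserves filtered colimits in $U$.

Limits of spectrum objects in a topos are computed levelwise. So are filtered colimits, since $\Omega$ preserves them by (F4). Hence the levelwise functor
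$$\tilde f_*:\mathrm{Sp}(\mathcal X_{/S})\to\mathrm{Sp}(\mathcal X_{/T})$$
preserves limits and filtered colimits. By stability it also preserves finite colimits, so it is cocontinuous and has a right adjoint $r$. Both $\tilde f_*$ and $r$ are continuous, so postcomposition gives an adjunction $M(\tilde f_*)\dashv M(r)$.

It remains to identify $M(\tilde f_*)$ with $M(f_*)$. Let $\mathcal A$ be presentable and let $F:\mathcal C^{op}\to\mathrm{Sp}(\mathcal A)$ be exact. The $n$th level of $F(c)$ is $\Omega^\infty F(\Omega^nc)$, and $\Omega$ is an autoequivalence of the stable category $\mathcal C$. So $F$ is continuous if and only if $\Omega^\infty F$ is.

Thus (F5) restricts to an equivalence $M(\mathrm{Sp}(\mathcal A))\simeq M(\mathcal A)$. Since $\Omega^\infty\tilde f_*\simeq f_*\Omega^\infty$, these equivalences identify $M(\tilde f_*)$ with $f_*:D(S)\to D(T)$. So $f^!=M(r)$ is the required right adjoint.

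### Proof of (f)

The category $\mathcal S$ is freely generated under colimits by the point [HTT, 5.1.5.6]. So for any complete category $\mathcal E$, evaluation at the point is an equivalence $\mathrm{Fun}^{\lim}(\mathcal S^{op},\mathcal E)\simeq\mathcal E$.

Take $\mathcal E=\mathrm{Alg}_{\mathcal O}(\mathrm{Pr}^L)$. Since $D(*)=\mathcal S\otimes\mathcal C\simeq\mathcal C$ naturally in $\mathcal C$, the assignment $\mathcal C\mapsto D$ is inverse to evaluation. The diagram $S\mapsto\mathrm{Fun}(S^{op},\mathcal C)$, with its pointwise structure, is also a sheaf with value $\mathcal C$ at the point. It is therefore equivalent to $D$. ∎

## 6. Two examples about the formulation

These examples are not used in the proof.

**Part (e) fails for general $\mathcal C$.** Take $\mathcal X=\mathcal C=\mathcal S$ and the map $f:\emptyset\to *$, whose fibre is compact. The only object of $D(\emptyset)$ is both initial and terminal. The functor $f_*$ sends it to the one-point space, which is not initial. So $f_*$ has no right adjoint.

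**The values alone do not determine $D$.** Let $B=B(\mathbb Z/2)$ and $\mathcal X=\mathcal S_{/B}$. Let $\mathcal C$ be the lattice of subsets of $\mathbb N$, with intersection as tensor product. Then $D(S)\simeq\mathcal C^{\pi_0S}$.

Map the discrete space $\mathbb N$ to the base point of $B$, and let $E(S)$ be the lattice of subsets of $\pi_0(S\times_B\mathbb N)$. This is a sheaf, by (f) for the lattice $\{0<1\}$ and universality of colimits.

For connected $S$, the set $\pi_0(S\times_B\mathbb N)$ is countably infinite. Hence $E(S)\simeq D(S)$ as symmetric monoidal categories for every $S$. But restriction along $*\to B$ is an equivalence for $D$ and not for $E$, so the two sheaves are not equivalent.
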